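# Short proofs of two theorems on weak compactness and tightness in $L^1(\mu,X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodríguez showed that for a certain separable Schur space $X$, the dual of Talagrand's tree space, some weakly compact subset of $L^1([0,1],X)$ is not a $\delta\mathcal S$-set. We prove this directly from the definition of the norm, including separability and the Schur property. The only Banach space theorem we quote for it is Schur's theorem for $\ell^1$. We also prove his reduction to uniformly bounded sets without the theorems of Bourgain and Talagrand on weakly Cauchy sequences in $L^1(\mu,X)$.

## 1. Statements and earlier work

Banach spaces are real, $(\Omega,\Sigma,\mu)$ is a probability space, and $\lambda$ is Lebesgue measure on $[0,1]$.

Call $K\subseteq L^1(\mu,X)$ *tight* if for every $\delta>0$ there is a weakly compact $W\subseteq X$ with $\mu(f\notin W)\le\delta$ for all $f\in K$. A *$\delta\mathcal S$-set* is a tight, uniformly integrable set. The space $X$ has *property $(\delta\mathcal S_\mu)$* if every relatively weakly compact subset of $L^1(\mu,X)$ is a $\delta\mathcal S$-set.

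The space $X$ is *strongly weakly compactly generated* (SWCG) if there is a weakly compact $G\subseteq X$ such that, for every weakly compact $W\subseteq X$ and every $\varepsilon>0$, we have $W\subseteq kG+\varepsilon B_X$ for some $k$.

Let $T=\bigcup_{n\ge1}\{0,1\}^n$ be the dyadic tree. Write $|\sigma|$ for the length, or level, of a node $\sigma$, and write $\tau\succeq\sigma$ if $\tau$ extends $\sigma$. For a bounded function $x:T\to\mathbb R$ put
$$
\hat x(\sigma)=\sup_{\tau\succeq\sigma}|x(\tau)|,
\qquad
\|x\|=\sup_{n\ge1}\Big(\sum_{|\sigma|=n}\hat x(\sigma)^2\Big)^{1/2}\in[0,\infty].
$$
Talagrand's space $E$ [10] is the completion of the finitely supported functions in this norm.

The main theorem of Rodríguez [9, Theorem 2.9], together with the properties of $E^*$ that make it a counterexample, is the following.

**Theorem A.** *The space $E^*$ is separable, has the Schur property and is SWCG, but it fails $(\delta\mathcal S_\lambda)$. In fact, there is a weakly null sequence $(f_n)$ in $L^1([0,1],E^*)$ such that, for every weakly compact $W\subseteq E^*$, the set $f_n^{-1}(W)$ is empty for all large $n$.*

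The principal general result of the same paper is [9, Theorem 3.2].

**Theorem B.** *Let $X$ and $\mu$ be arbitrary. Then $X$ has $(\delta\mathcal S_\mu)$ if and only if every uniformly bounded, relatively weakly compact subset of $L^1(\mu,X)$ is a $\delta\mathcal S$-set.*

### Earlier proofs

The proof of Theorem A in [9] quotes its two substantial ingredients from Talagrand [10] (see also [7, §5.5]): that $E^*$ is a separable Schur space, and that $(f_n)$ is weakly null. It then passes to $[0,1]$ by an isomorphism of measure algebras.

As I recall it, the classical route to the Schur property extracts $c_0$-subsequences in $E$ and deduces the Dunford–Pettis property. It then applies the theorem that a Dunford–Pettis space not containing $\ell^1$ has a Schur dual.

Recently Ma [8, §3.2], in showing that $L^1([0,1],E^*)$ is not SWCG, gave a short second-moment "collision estimate" for the weak nullity. That paper still quotes separability and the Schur property from Talagrand.

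The proof of Theorem B in [9] first shows that $X$ is weakly sequentially complete. It then uses Bourgain's result [3] that multiplication by indicators preserves conditional weak compactness. Finally it applies Talagrand's deep theorem [11] that $L^1(\mu,X)$ inherits weak sequential completeness. Ülger [12, Theorem B] states an approximation theorem from which the result would also follow. That statement contains the whole difficulty, and we do not use it.

### What is new

The theorems, the space and the sequence $(f_n)$ are due to the authors above. The contribution is in the proofs.

* **Theorem A.** We dominate a sequence of test vectors by a single function on the tree, which defines a diagonal operator $E^*\to\ell^1$. Schur's theorem then gives one tail estimate. Separability, the Schur property, strong generation and the failure of tightness are all read off from it. No theory of bases, Dunford–Pettis theory, $\ell^1$-theorem or measure algebra is needed. The domination lemma is a lattice form of Talagrand's subsequence idea. For weak nullity we use the collision idea found in [8], reduced to a union bound.

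* **Theorem B.** We attach random signs to truncated functions and apply the hypothesis twice. This removes the theorems of Bourgain and Talagrand, and weak sequential completeness never appears. The use of random signs in this subject goes back to Bourgain, Maurey and Pisier; see [3] and also [1].

## 2. Proof of Theorem A

Two facts are immediate from the definition of the norm: $|x(\sigma)|\le\|x\|$, and $|x|\le|z|$ implies $\|x\|\le\|z\|$. The unit vectors $e_\sigma\in E$ and the coordinate functionals $e_\sigma^*\in E^*$ have norm one.

**Lemma 1.** *Every sequence of finitely supported vectors in $B_E$ has a subsequence $(x_k)$ whose pointwise supremum $z=\sup_k|x_k|$ satisfies $\|z\|\le3$.*

*Proof.* Since $T$ is countable, we may assume that $\hat x_k$ converges pointwise to a function $u$. On each level, $u$ has Euclidean norm at most $1$.

Choose a further subsequence and integers $0=d_0<d_1<\cdots$ such that
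$$
\hat x_k(\sigma)\le u(\sigma)+2^{-|\sigma|}\quad\text{if }|\sigma|\le d_{k-1},
\qquad
\hat x_k(\sigma)=0\quad\text{if }|\sigma|>d_k.
$$
This can be done recursively. Given $d_{k-1}$, the first condition consists of finitely many inequalities, which all sufficiently late terms satisfy. Take such a term as $x_k$, and choose $d_k$ beyond its support.

Fix a level $n$, and let $k$ satisfy $d_{k-1}<n\le d_k$. On this level, $\hat x_j=0$ for $j<k$, and $\hat x_j\le u+2^{-n}$ for $j>k$. Hence
$$
\hat z=\sup_j\hat x_j\le \hat x_k+u+2^{-n}\quad\text{on level }n.
$$
Each of the three terms has Euclidean norm at most $1$ on that level. ∎

For $y\in E^*$ let $P_ny=\sum_{|\sigma|\le n}y(e_\sigma)e_\sigma^*$.

**Lemma 2.** *If $W\subseteq E^*$ is weakly compact, then $\|y-P_ny\|\to0$ uniformly for $y\in W$.*

*Proof.* Suppose not. For finitely supported $x$ we have $(y-P_ny)(x)=y(x\mathbf 1_{\{|\sigma|>n\}})$. So there is $\varepsilon>0$ such that, for infinitely many $n$, we can find $y_n\in W$ and a finitely supported $x_n\in B_E$ with
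$$
y_n(x_n)>\varepsilon,\qquad x_n(\sigma)=0\quad\text{for }|\sigma|\le n.
$$
By Lemma 1, infinitely many of these vectors satisfy $|x_n|\le z$ for a single $z$ with $\|z\|\le3$.

For $y\in E^*$ and finite $F\subseteq T$, a suitable choice of signs gives
$$
\sum_{\sigma\in F}z(\sigma)|y(e_\sigma)|
=y\Big(\sum_{\sigma\in F}\pm z(\sigma)e_\sigma\Big)\le3\|y\|.
$$
Thus $Sy=(z(\sigma)y(e_\sigma))_{\sigma\in T}$ defines a bounded operator $S:E^*\to\ell^1(T)$.

By Schur's theorem, weakly compact subsets of $\ell^1$ are norm compact. The tails of the elements of $S(W)$ therefore tend to zero uniformly. But for infinitely many $n$,
$$
\sum_{|\sigma|>n}|(Sy_n)(\sigma)|\ge y_n(x_n)>\varepsilon,
$$
a contradiction. ∎

*Proof of Theorem A.*

**The space.** Lemma 2, applied to singletons, shows that the $e_\sigma^*$ span a dense subspace. So $E^*$ is separable.

The lemma also shows that each weakly compact $W$ lies within any given $\varepsilon$ of a bounded finite-dimensional set $P_nW$. Hence $W$ is norm compact, which gives the Schur property.

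Enumerate the $e_\sigma^*$ as $(v_j)$. Each $P_nW$ lies in a multiple of the compact set $G=\{\sum_j a_jv_j:|a_j|\le2^{-j}\}$. So $E^*$ is SWCG.

**The sequence.** Fix a binary expansion of each $t\in[0,1]$. Cut it into consecutive words $\tau_1(t),\tau_2(t),\dots$ of lengths $1,2,\dots$. These words are independent, and $\tau_n$ is uniformly distributed on level $n$. Define the simple functions
$$
f_n(t)=e^*_{\tau_n(t)}.
$$

**It is not tight.** Given a weakly compact $W$, use Lemma 2 to choose $m$ with $\|y-P_my\|<1$ for all $y\in W$. For $n>m$ and every $t$ we have $P_mf_n(t)=0$ and $\|f_n(t)\|=1$. Thus $f_n(t)\notin W$.

**It is weakly null.** Suppose that $N$ nodes $\rho_1,\dots,\rho_N$ extend distinct nodes $\sigma_1,\dots,\sigma_N$ of one level. By Cauchy–Schwarz,
$$
\Big|\sum_i x(\rho_i)\Big|\le\sum_i\hat x(\sigma_i)\le\sqrt N\,\|x\|,
$$
so $\|\sum_i e^*_{\rho_i}\|\le\sqrt N$.

Now let $I$ be a set of $N$ integers, all at least $m$. The probability that two of the words $\tau_n$, $n\in I$, share their first $m$ digits is at most $N^22^{-m}$. On that event we bound the norm of the sum by $N$. Therefore
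$$
\Big\|\sum_{n\in I}f_n\Big\|_{L^1}\le\sqrt N+N^32^{-m}.
$$

If $(f_n)$ were not weakly null, some functional of norm one would exceed some $\varepsilon>0$ at infinitely many $f_n$. Choosing $I$ among those indices gives $N\varepsilon\le\sqrt N+N^32^{-m}$ for all $N$ and $m$. Letting $m\to\infty$ and then $N\to\infty$ gives a contradiction. ∎

## 3. Proof of Theorem B

Besides the Eberlein–Šmulian theorem, we use four classical facts.

**(a)** Relatively weakly compact subsets of $L^1(\mu,X)$ are uniformly integrable [6, p. 104].

**(b)** (Diestel [4]; see also [5, Corollary 2.6].) If $C$ is a weakly compact subset of a Banach space $Z$ and $\nu$ is a probability measure, then the $C$-valued functions form a relatively weakly compact subset of $L^1(\nu,Z)$.

**(c)** (Grothendieck.) A set that, for every $\varepsilon>0$, lies within $\varepsilon$ of a relatively weakly compact set is itself relatively weakly compact.

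**(d)** On an atomless probability space, every Borel probability measure on a Polish space is the distribution of some measurable map [2, §9.1].

Facts (b) and (c) give the familiar consequence that *a uniformly bounded tight set is relatively weakly compact*. Indeed, if $\|g(\cdot)\|\le M$ and $\mu(g\notin W)\le\delta$, then $g$ is within $M\delta$ of the function $g\mathbf 1_{\{g\in W\}}$, whose values lie in $W\cup\{0\}$.

*Proof of Theorem B.* Only the "if" part needs proof. Let $K\subseteq L^1(\mu,X)$ be weakly compact. By (a), it suffices to show that $K$ is tight.

If $\mu$ is purely atomic, choose finitely many atoms of total measure at least $1-\delta$. Evaluation at an atom is a bounded operator into $X$. So the values of the members of $K$ on these atoms form a weakly compact set, as required.

Otherwise, fix $A\in\Sigma$ with $\alpha=\mu(A)>0$ on which $\mu$ is atomless.

**Step 1: reduction to a truncated sequence.** For $M>0$ put
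$$
K_M=\{f\mathbf 1_{\{\|f(\cdot)\|\le M\}}:f\in K\}.
$$
Since $\mu(\|f(\cdot)\|>M)\le\|f\|_{L^1}/M$, it suffices to show that each $K_M$ is tight. By hypothesis, this holds if $K_M$ is relatively weakly compact. By Eberlein–Šmulian and the consequence of (b) and (c) above, it is therefore enough to show that *every sequence in $K_M$ is tight*.

Fix such a sequence $g_n=f_n\mathbf 1_{\{\|f_n(\cdot)\|\le M\}}$, with $f_n\in K$. Choose Borel measurable representatives with values in one separable closed subspace $Y\subseteq X$.

**Step 2: random signs.** Let $(r_n)$ be the Rademacher functions, and define
$$
F_n\in L^1\big([0,1],L^1(\mu,X)\big),\qquad F_n(t)=r_n(t)f_n.
$$
These functions take values in $K\cup(-K)$, so they form a relatively weakly compact set by (b). For every measurable $B\subseteq[0,1]$,
$$
\int_BF_n\,d\lambda=\Big(\int_Br_n\,d\lambda\Big)f_n\longrightarrow0.
$$
Thus every weakly convergent subsequence has limit zero, and $(F_n)$ is weakly null.

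**Step 3: a copy on $\Omega$.** Apply (d) to the Polish space $Y^{\mathbb N}$. It gives a sequence $(h_n)$ on $(A,\mu/\alpha)$ with the same joint distribution as the sequence $(r_n(t)g_n(\omega))$ on $[0,1]\times\Omega$. Extend each $h_n$ by zero off $A$. For finitely supported scalars $(a_n)$,
$$
\begin{aligned}
\Big\|\sum a_nh_n\Big\|_{L^1}
&=\alpha\int_\Omega\int_0^1\Big\|\sum a_nr_n(t)g_n(\omega)\Big\|\,dt\,d\mu(\omega)\\
&\le\alpha\int_\Omega\int_0^1\Big\|\sum a_nr_n(t)f_n(\omega)\Big\|\,dt\,d\mu(\omega)
=\alpha\Big\|\sum a_nF_n\Big\|.
\end{aligned}
$$
To check the inequality, fix $\omega$. The sum $U$ involving the $g_n$ is obtained from the sum $U+V$ involving the $f_n$ by deleting some terms. As functions of $t$, the sums $U+V$ and $U-V$ have the same distribution, and $2\|U\|\le\|U+V\|+\|U-V\|$.

Consequently $F_n\mapsto h_n$ extends to a bounded operator on the closed span of $(F_n)$, and $(h_n)$ is weakly null. It is also uniformly bounded by $M$. Applying the hypothesis again, we find that $(h_n)$ is tight.

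Finally, every weakly compact set is contained in a symmetric weakly compact set $W$ containing $0$. For such $W$,
$$
\mu(h_n\notin W)=\alpha\,\mu(g_n\notin W).
$$
Hence $(g_n)$ is tight. ∎

**Remark.** Truncation does not preserve relative weak compactness in general, so the hypothesis is really needed to control $K_M$. Let $s_n=e_1+\dots+e_n\in c_0$. Let $\xi_n$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Doob's inequality gives
$$
\Big\|\sum a_n\xi_ns_n\Big\|_{L^1}\le2\sqrt2\,\Big(\sum a_n^2\Big)^{1/2},
$$
so $(\xi_ns_n)$ is weakly null. Its truncations at height $1$ have integrals $-\tfrac23s_n$, which have no weakly convergent subsequence.
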